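\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\eps{\varepsilon}

\title{A short proof of the gluing theorem for locally dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph $H$ KNRS if, as conjectured by Kohayakawa, Nagle, R\"odl, and Schacht, its density in locally dense graphs is asymptotically minimized by a random graph. Brada\v{c}, Sudakov, and Wigderson proved that a symmetric gluing of two KNRS graphs is KNRS, together with a stability version of this statement.

We give a short proof of their theorem, stability included. The density of the glued graph turns out to be, up to a negligible error, the expected density of one of its two constituents inside a random set of vertices. The theorem then follows from the definitions and Jensen's inequality, with no need for graph limits, vertex weights, or Reiher's lemma.
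\end{abstract}

\section{Introduction}
\subsection{Background}
How few copies of a fixed graph $H$ can a large dense graph $G$ contain? The usual measure is the \emph{homomorphism density} $t(H,G)$, the proportion of maps $V(H)\to V(G)$ that send edges to edges. A random graph of density $p$ has $t(H,G)=p^{e(H)}+o(1)$. Sidorenko \cite{Sid} conjectured that, for bipartite $H$, no graph of density $p$ has a smaller value; a counterexample was recently announced in \cite{OAI}. For non-bipartite $H$, the edge density alone need not force any copies, so one asks for density on all large sets.

\begin{definition}
Let $p,\delta\in(0,1)$. An $n$-vertex graph is \emph{$(p,\delta)$-locally dense} if each set $S$ of at least $\delta n$ vertices spans $e(S)\ge p|S|^2/2$ edges.
\end{definition}

\begin{conjecture}[Kohayakawa--Nagle--R\"odl--Schacht \cite{KNRS}]\label{conj}
Given a graph $H$ and $p,\eps\in(0,1)$, one can find $\delta>0$ such that all $(p,\delta)$-locally dense graphs $G$ satisfy $t(H,G)\ge p^{e(H)}-\eps$.
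\end{conjecture}

Graphs $H$ for which this holds are called \emph{KNRS}. The first examples were complete multipartite graphs \cite{KNRS} and odd cycles \cite{Reiher}, followed by unicyclic graphs and cycles with a chord \cite{JLee}. More recent ones are balanced subdivisions of cliques \cite{CLM}, cographs \cite{HLee}, and generalized theta graphs \cite{Li}. All of these papers from \cite{Reiher} onwards use a lemma of Reiher \cite[Lemma 2.1]{Reiher}, or an extension of it, which passes from vertex sets to vertex weights.

\subsection{Our results}
This paper concerns the following operation, introduced by Brada\v{c}, Sudakov, and Wigderson \cite{BSW}.

\begin{definition}
Let $I$ be an independent set of a graph $H_1$, and let $a\in V(H_1)\setminus I$. To form $H_1\ltimes_I^a H_2$, take one copy of $H_1$ for each vertex of a graph $H_2$, let the copies share $I$ and nothing else, and join two copies of $a$ whenever the corresponding vertices of $H_2$ are adjacent.
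\end{definition}

We give a new proof of their gluing theorem.

\begin{theorem}[{\cite[Theorem 1.4]{BSW}}]\label{thm:gluing}
If $H_1$ and $H_2$ are KNRS, then so is $H_1\ltimes_I^a H_2$, for every choice of $I$ and $a$.
\end{theorem}

The proof in \cite{BSW} fixes the image of $I$, weights each vertex by the density of copies of $H_1$ rooted there, counts weighted copies of $H_2$, and applies Jensen's inequality. The work lies in the weighted count, since Conjecture~\ref{conj} says nothing about weights. It is obtained by translating the conjecture to graphons, transferring Reiher's lemma to graphons, and changing the underlying measure. Menezes \cite{Menezes} has since proved the second of these steps directly, by randomly rounding a weight function to a set. H.~Lee \cite{HLee}, studying a different gluing operation, obtains the weighted count in finite graphs from a hypergraph extension of Reiher's lemma.

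We keep the outline of \cite{BSW}, but never introduce weights. After choosing the image of $I$, we give each vertex $y$ of $G$ \emph{one random attempt} at completing a copy of $H_1$ in which $y$ plays the role of $a$. Let $U$ be the set of vertices that succeed. The density of $H_1\ltimes_I^a H_2$ in $G$ is then essentially the expected density of copies of $H_2$ lying in $U$. As $G[U]$ is an ordinary induced subgraph, the hypothesis on $H_2$ applies to it as it stands. The closest earlier use of randomness that we know of is the rounding in \cite{Menezes}. When $H_1$ is a star with center $a$ and leaf set $I$, our set $U$ is the random common neighborhood familiar from dependent random choice \cite{FS}.

The same set $U$ gives the stability version of the theorem. An $n$-vertex graph is \emph{$(p,\alpha)$-quasirandom} if $\bigl|e(S)-p|S|^2/2\bigr|\le\alpha n^2$ for all vertex sets $S$. The next two notions are from \cite{BSW}.

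\begin{definition}
A graph $H$ is \emph{KNRS-forcing} if for all $p,\alpha\in(0,1)$ there are $\delta,\eps>0$ such that $t(H,G)>p^{e(H)}+\eps$ whenever $G$ is $(p,\delta)$-locally dense but not $(p,\alpha)$-quasirandom. It is \emph{density-forcing} if the same holds with ``not $(p,\alpha)$-quasirandom'' replaced by ``$t(K_2,G)\ge p+\alpha$''.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.2]{BSW}}]\label{thm:forcing}
Let $H_1$ and $H_2$ be KNRS. Then $H_1\ltimes_I^a H_2$ is KNRS-forcing in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H_1$ is KNRS-forcing;
\item $H_2$ is density-forcing and $H_1\ltimes_I^a K_2$ is KNRS-forcing.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:gluing} and~\ref{thm:forcing} together are the full gluing theorem of \cite{BSW}, and our proofs of them quote no outside results. We also recover the main application without graphons, using two classical theorems.

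\begin{theorem}[{\cite[Theorem 1.7]{BSW}}]\label{thm:examples}
Cycles, wheels, and cliques on at least three vertices are KNRS-forcing.
\end{theorem}

The results of \cite{BSW} on nearly regular host graphs are independent of the gluing theorem and are not treated here.

Section~\ref{sec:prelim} fixes notation and applies the definitions to induced subgraphs. Theorems~\ref{thm:gluing} and~\ref{thm:forcing} are proved in Section~\ref{sec:gluing}, and Theorem~\ref{thm:examples} in Section~\ref{sec:cycles}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $p\in(0,1)$ is fixed, and $G$ is a graph with vertex set $V$ of size $n$. If $G$ is $(p,\delta)$-locally dense, then $1/n<\delta$, because a single vertex spans no edge.

For $S\subseteq V$, put $\mu(S)=|S|/n$. For a graph $F$, let $t_S(F)$ be the probability that a uniformly random map $V(F)\to V$ is a homomorphism with image in $S$. Thus $t_S(F)=\mu(S)^{v(F)}\,t(F,G[S])$ for non-empty $S$. The \emph{excess} of $F$ on $S$ is
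\[
\Delta_F(S)\coloneqq t_S(F)-p^{e(F)}\mu(S)^{v(F)}.
\]
The following lemma only records that large induced subgraphs inherit local density. Part (a) is a standard observation, made for instance in \cite{HLee}.

\begin{lemma}\label{lem:subsets}
Let $F$ be a graph and let $\eps\in(0,1)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $F$ is KNRS, there is $\delta>0$ such that $\Delta_F(S)\ge-\eps$ for all vertex sets $S$ in all $(p,\delta)$-locally dense graphs.
\item If $F$ is density-forcing, there are $\delta,c>0$ such that, in all $(p,\delta)$-locally dense graphs, $\Delta_{K_2}(S)\ge\eps$ implies $\Delta_F(S)\ge c$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $G$ is $(p,\eps\delta_0)$-locally dense and $\mu(S)\ge\eps$, then $G[S]$ is $(p,\delta_0)$-locally dense. In both parts we take $\delta=\eps\delta_0$, where $\delta_0$ comes from the hypothesis on $F$, applied with error $\eps$ in (a) and with $\alpha=\eps$ in (b).

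(a) If $\mu(S)<\eps$, then $\Delta_F(S)\ge-\mu(S)>-\eps$. Otherwise $t(F,G[S])\ge p^{e(F)}-\eps$, and we multiply by $\mu(S)^{v(F)}$.

(b) If $\Delta_{K_2}(S)\ge\eps$, then $\mu(S)\ge\eps$ and $t(K_2,G[S])\ge p+\eps$. Hence $t(F,G[S])>p^{e(F)}+\eps_0$, where $\eps_0>0$ depends only on $F,p,\eps$. Take $c=\eps_0\eps^{v(F)}$.
\end{proof}

\section{Gluing operations}\label{sec:gluing}
Fix $H_1$, $I$ and $a$, and write $\ltimes$ for $\ltimes_I^a$. Since $I$ is independent,
\[
e(H_1\ltimes F)=v(F)\,e(H_1)+e(F).
\]
Given $G$, we define a random set $U\subseteq V$. Let $R=V(H_1)\setminus(I\cup\{a\})$. Choose a map $z\colon I\to V$ and, for each $y\in V$, a map $r_y\colon R\to V$, all uniformly and independently. Let $\varphi_y\colon V(H_1)\to V$ be the map that equals $z$ on $I$, equals $r_y$ on $R$, and sends $a$ to $y$. Set
\[
U\coloneqq\{y\in V:\varphi_y\text{ is a homomorphism from $H_1$ to $G$}\}.
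\]

\begin{lemma}\label{lem:sample}
For every graph $F$ on $k$ vertices,
\[
\bigl|t(H_1\ltimes F,G)-\E\,t_U(F)\bigr|\le\binom k2\frac1n.
\]
In particular, taking $F=K_1$ gives $\E\,\mu(U)=t(H_1,G)$.
\end{lemma}
\begin{proof}
Let $V(F)=\{1,\dots,k\}$. Pick $y_1,\dots,y_k\in V$ uniformly, independently of each other and of the choices above. Let $\psi\colon V(H_1\ltimes F)\to V$ act as $\varphi_{y_i}$ on the $i$th copy of $H_1$. Then $\psi$ is a homomorphism exactly when $i\mapsto y_i$ is a homomorphism from $F$ to $G$ with image in $U$. This has probability $\E\,t_U(F)$.

Now compare $\psi$ with a uniformly random map. Under both, the images of the $k$ copies of $a$ form a uniformly random $k$-tuple. Given any tuple with distinct entries, the images of all other vertices are independent and uniform under both, because $z,r_{y_1},\dots,r_{y_k}$ are then independent. So the two probabilities of being a homomorphism differ by at most the probability of a repeated entry, which is at most $\binom k2/n$.
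\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
Let $H=H_1\ltimes H_2$, $k=v(H_2)$ and $\eps\in(0,1)$. Choose $\delta\le\eps$ so small that every $(p,\delta)$-locally dense $G$ satisfies $t(H_1,G)\ge p^{e(H_1)}-\eps$ and the conclusion of Lemma~\ref{lem:subsets}(a) for $H_2$. For such $G$ we have $1/n<\eps$, and so
\begin{align*}
t(H,G)&\ge\E\,t_U(H_2)-\tbinom k2\eps&&\text{by Lemma~\ref{lem:sample}}\\
&\ge p^{e(H_2)}\,\E\bigl[\mu(U)^k\bigr]-k^2\eps&&\text{by Lemma~\ref{lem:subsets}(a)}\\
&\ge p^{e(H_2)}\,t(H_1,G)^k-k^2\eps&&\text{by Jensen's inequality}\\
&\ge p^{e(H)}-2k^2\eps.
\end{align*}
The last step uses that $x^k$ is increasing and $k$-Lipschitz on $[0,1]$. As $\eps$ was arbitrary, $H$ is KNRS.
\end{proof}

For stability, we ask when this chain is nearly an equality. From now on $G$ runs through a sequence of $(p,\delta)$-locally dense graphs with $\delta\to0$, so that $n\to\infty$, and $o(1)$ refers to this sequence. Call the sequence \emph{$H$-tight} if $t(H,G)\le p^{e(H)}+o(1)$. A graph $H$ is KNRS-forcing if and only if, for every $p$, every $H$-tight sequence is $(p,o(1))$-quasirandom. Indeed, one direction is immediate, and for the other take counterexamples to the definition with $\delta=\eps\to0$. Theorem~\ref{thm:forcing} is therefore contained in the following lemma.

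\begin{lemma}\label{lem:tight}
Let $H_1,H_2$ be KNRS. Every $(H_1\ltimes H_2)$-tight sequence is $H_1$-tight. If $H_2$ is density-forcing, then the sequence is also $(H_1\ltimes K_2)$-tight.
\end{lemma}
\begin{proof}
Write $k=v(H_2)$, $q=p^{e(H_1)}$ and $u=\mu(U)$. By Lemma~\ref{lem:sample} and tightness,
\[
\E\,\Delta_{H_2}(U)+p^{e(H_2)}\bigl(\E[u^k]-q^k\bigr)\le o(1).
\]
Each of the two terms on the left is at least $-o(1)$: the first by Lemma~\ref{lem:subsets}(a), and the second because $\E[u^k]\ge t(H_1,G)^k$. Hence
\[
\E\,\Delta_{H_2}(U)\to0\qquad\text{and}\qquad\E[u^k]\to q^k.
\]
In particular $t(H_1,G)=\E u\le\E[u^k]^{1/k}=q+o(1)$, which is the first claim.

Suppose that $H_2$ is density-forcing. Complete host graphs show that $K_1$ is not density-forcing, so $k\ge2$ and $\E[u^2]\le\E[u^k]^{2/k}=q^2+o(1)$. For fixed $\eps\in(0,1)$, the two parts of Lemma~\ref{lem:subsets} give a constant $c>0$ with
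\[
\E\,\Delta_{H_2}(U)\ge c\,\P\bigl(\Delta_{K_2}(U)\ge\eps\bigr)-o(1).
\]
So this probability tends to $0$. As $\Delta_{K_2}\le1$ and $\eps$ was arbitrary, $\E\,\Delta_{K_2}(U)\le o(1)$. Lemma~\ref{lem:sample} with $F=K_2$ now gives
\[
t(H_1\ltimes K_2,G)=\E\,\Delta_{K_2}(U)+p\,\E[u^2]+o(1)\le pq^2+o(1),
\]
and $pq^2=p^{e(H_1\ltimes K_2)}$.
\end{proof}

\section{Cycles, cliques, and wheels}\label{sec:cycles}
Let $A$ be the adjacency matrix of $G$, and let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $A/n$. Then $\sum_i\lambda_i^k=t(C_k,G)$ for $k\ge3$, $\sum_i\lambda_i^2\le1$, and $\lambda_1\ge t(K_2,G)$. We use two classical results.

\begin{theorem}[Blakley--Roy \cite{BR}]\label{thm:BR}
The path $P_\ell$ with $\ell$ edges satisfies $t(P_\ell,G)\ge t(K_2,G)^\ell$ for every graph $G$. In particular, paths are KNRS.
\end{theorem}

\begin{theorem}[{Chung--Graham--Wilson \cite{CGW}; see \cite[Section 3.1]{Zhao}}]\label{thm:CGW}
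For a sequence of graphs with $n\to\infty$ and $t(K_2,G)\to p$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the sequence is $(p,o(1))$-quasirandom;
\item $t(F,G)\to p^{e(F)}$ for every graph $F$;
\item $\lambda_1\to p$ and $\max_{i\ge2}|\lambda_i|\to0$.
\end{enumerate}
\end{theorem}

As in \cite{BSW}, we treat odd cycles by using paths to determine the edge density and then ruling out negative eigenvalues. For the second step we round an eigenvector to a random cut. This is a standard device in the study of maximum cuts; see, for example, \cite{Zhang} for the bound on eigenvector entries used below.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Consider a $C_k$-tight sequence. It suffices to show that
\begin{equation}\label{eq:spectrum}
\sum_i|\lambda_i|^k\le p^k+o(1).
\end{equation}
Indeed, since $\lambda_1\ge t(K_2,G)\ge p$, this gives $t(K_2,G)\to p$ and Theorem~\ref{thm:CGW}(c). For even $k$, \eqref{eq:spectrum} is just tightness.

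Let $k=2\ell+1$. Since $A$ has trace zero, $\lambda_n\le0$. Also
\[
\sum_i|\lambda_i|^k=t(C_k,G)+2\sum_{\lambda_i<0}|\lambda_i|^k\le t(C_k,G)+2|\lambda_n|,
\]
so we need only show that $\lambda_n\ge-o(1)$. We have $C_k=P_\ell\ltimes_{\{b\}}^aK_2$, where $a,b$ are the ends of the path. By Lemma~\ref{lem:tight} the sequence is $P_\ell$-tight, and so $t(K_2,G)\le p+o(1)$ by Theorem~\ref{thm:BR}.

Every $S\subseteq V$ satisfies $2e(S)\ge p|S|^2-\delta^2n^2$. Hence, if $\sigma\in\{\pm1\}^V$ has positive part $S$ and negative part $T$, then
\[
\sigma^{\mathsf T}A\sigma=4e(S)+4e(T)-2e(G)\ge2p\bigl(|S|^2+|T|^2\bigr)-pn^2-o(n^2)\ge-o(n^2),
\]
uniformly in $\sigma$. Let $x$ be an eigenvector for $\lambda_n$ with $\|x\|_2^2=n$, and let $f=\lambda_nx=Ax/n$. Each entry of $f$ has absolute value at most $\|x\|_1/n\le1$, so we can choose independent random signs $\sigma_v$ with $\E\,\sigma_v=f_v$. As $A$ has zero diagonal,
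\[
\lambda_n^3n^2=f^{\mathsf T}Af=\E\bigl[\sigma^{\mathsf T}A\sigma\bigr]\ge-o(n^2).
\]
This proves \eqref{eq:spectrum}, so all cycles are KNRS-forcing.

Finally, let $F$ be any KNRS-forcing graph. It is density-forcing, since a graph with $t(K_2,G)\ge p+\alpha$ is not $(p,\alpha/3)$-quasirandom. It is KNRS, since a sequence with $t(F,G)\le p^{e(F)}-\eps$ would be $F$-tight, hence quasirandom, contradicting Theorem~\ref{thm:CGW}(b). Label the vertices of $K_2$ by $a,b$. Then $K_2\ltimes_{\{b\}}^aF$ is $F$ with a dominating vertex added, and $K_2\ltimes_{\{b\}}^aK_2=C_3$. By Theorem~\ref{thm:forcing}(ii), adding a dominating vertex therefore preserves being KNRS-forcing. Doing this once to a cycle gives a wheel, and doing it repeatedly to $C_3$ gives all larger cliques.
\end{proof}

\end{document}
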